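\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\Ang}{\mathcal A}
\allowdisplaybreaks[2]
\title{A Sharp Hellinger Inequality for Boolean Pairs: The Amari--Kobayashi Bound Between Any Two Correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Two terminals hold correlated uniform binary vectors, and each reports one bit. We prove that, for every blocklength and every two correlations in $[-1,1]$, the Hellinger distance between the two resulting output laws is maximized by matching parity functions. No condition is placed on the biases of the outputs or on the signs or separation of the correlations. The Fisher-information inequality conjectured by Amari and Kobayashi, and recently proved by Chen, Watanabe, and Yu, is the limit in which the two correlations merge. The analogous unrestricted statement for relative entropy is false. The proof reduces a hypothetical violation to derivative conditions at two points, and rules these out by spectral, curvature, and random-restriction estimates.
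\end{abstract}

\section{Introduction}
Suppose that the correlation between two binary sources takes one of two known values. If each source must be summarized by a single bit, which summaries keep the two possibilities farthest apart? For nearby values the distance is governed by Fisher information. For values at a fixed separation, the natural counterpart is the Hellinger distance, which determines up to a constant factor how many independent pairs of bits a test requires.

Questions of this kind belong to multiterminal statistical inference \cite{hanamari,amari}. Amari and Kobayashi conjectured that the Fisher information about the correlation is largest when both terminals send the parity of the same suitably sized set of coordinates; see \cite{cwy1} for the history. Chen, Watanabe, and Yu \cite{cwy1} posed the corresponding problem for the relative entropy between two correlations. They solved it for balanced pairs and for identical functions at nonnegative correlations, and they also treated a Bayesian one-bit test.

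A neighboring line of work fixes one correlation and measures dependence. It includes the Courtade--Kumar conjecture \cite{courtade}, now proved \cite{chen2026,kytran,mahdavifar,openai,kramer}, and its two-function version \cite{pichler}. It also includes the Hellinger conjecture of \cite{anantharam}, proved in a two-function form in \cite{durcik} and in full in \cite{openai}. Dictators are optimal in those problems. Here two different correlations are compared, and the optimal degree can be any integer up to the blocklength.

The closest earlier result is the proof of the Amari--Kobayashi conjecture by Chen, Watanabe, and Yu \cite{cwy2}. They note that their local inequality does not give a comparison at finite separation, and they ask for the appropriate finite-separation statements. We prove such a statement for the Hellinger distance, for all Boolean pairs and all pairs of correlations. It contains their theorem as a limit.

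Integrating the local inequality is not enough, because the best degree changes along the interval of correlations, whereas an encoder must keep one degree throughout. Convexity settles balanced pairs, as in \cite{cwy1}. For biased pairs, an output cell may be almost empty at either correlation, and convexity alone no longer suffices.

Our proof selects a subinterval on which a supposed violation is largest. At both of its ends the output law must move at least as fast as that of an optimal parity, or of a mixture of two tied parities. A nearly empty cell forces the output law to move slowly. An optimal parity that is slow at both ends, however, covers a large distance between them, and this gives a contradiction. We take from \cite{cwy2} the normalization, the curvature formula, a spectral cutoff, and the idea of using feasibility at other correlations. Its local inequality is used when the only optimal degree is $1$ or $n$. Splitting the Fourier coefficients by sign goes back to \cite{pichler}.

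Section~\ref{sec:main} states the theorem and three lemmas. These are proved in Sections~\ref{sec:crit}, \ref{sec:one}, and~\ref{sec:two}, and Section~\ref{sec:concl} concludes. Appendix~\ref{app} contains the derivative estimates. Logarithms are natural, and numerical bounds are rounded in the safe direction.

\section{Main Result and Supporting Lemmas}\label{sec:main}
Let $X^n,Y^n$ be uniform on $\{-1,1\}^n$, with independent coordinate pairs and $\E[X_iY_i]=r$. For $f,g:\{-1,1\}^n\to\{-1,1\}$, write $P_r^{f,g}$ for the law of $(f(X^n),g(Y^n))$. The Hellinger distance $H$ and the angle $\Ang$ between two laws are given by
\begin{align}
H^2(P,Q)=\sum_u\bigl(\sqrt{P(u)}-\sqrt{Q(u)}\bigr)^2,\qquad
\Ang(P,Q)=2\arccos\sum_u\sqrt{P(u)Q(u)}.
\end{align}
The angle is a metric, and it is at most the integral of the square root of the Fisher information along any path from $P$ to $Q$. Since $H=2\sin(\Ang/4)$, the two quantities have the same maximizers.

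\subsection{The parity benchmark}
Matching parities of degree $k$ have balanced outputs with correlation $r^k$. Their Fisher information is $I_k(r)=k^2r^{2k-2}/(1-r^{2k})$, and the angle between their laws at $\rho$ and $\sigma$ is
\begin{align}
\Delta_k(\rho,\sigma)=\bigl|\arcsin(\rho^k)-\arcsin(\sigma^k)\bigr|.
\end{align}
Put $\Delta=\max_{1\le k\le n}\Delta_k$ and $M_n=\max_{1\le k\le n}I_k$.

\begin{theorem}\label{main}
For every $n\ge1$, all $f,g:\{-1,1\}^n\to\{-1,1\}$, and all $\rho,\sigma\in[-1,1]$, we have $\Ang(P^{f,g}_\rho,P^{f,g}_\sigma)\le\Delta(\rho,\sigma)$. Equivalently,
\begin{align}
H^2\bigl(P^{f,g}_\rho,P^{f,g}_\sigma\bigr)\le\max_{1\le k\le n}
\Bigl\{2-\sqrt{(1+\rho^k)(1+\sigma^k)}-\sqrt{(1-\rho^k)(1-\sigma^k)}\Bigr\}.
\end{align}
Matching parities of a maximizing degree attain equality.
\end{theorem}

Dividing the angle inequality by $|\rho-\sigma|$ and letting $\sigma\to\rho\in(-1,1)$ shows that the Fisher information of every Boolean pair is at most $M_n(\rho)$. This is \cite[Theorem~1]{cwy2}.

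\subsection{Normalization and Fourier estimates}\label{sec:norm}
Assume that $f$ and $g$ are nonconstant. The next two paragraphs recall facts from \cite[Sections~II and~III]{cwy2}.

\paragraph{The covariance polynomial}
Let $h(r)$ be the correlation coefficient of the outputs, multiplied by a fixed sign of our choice. Then $h(r)=\sum_{k=1}^nc_kr^k$ with $\sum_k|c_k|\le1$. There are $\lambda,\eta\in(0,1]$ such that the four output probabilities are
\begin{align}\label{cells}
\beta(\lambda-d),\quad\beta(\lambda^{-1}-d),\quad\beta(\eta+d),\quad\beta(\eta^{-1}+d),\qquad d=h(r),
\end{align}
where $1/\beta=\lambda+\lambda^{-1}+\eta+\eta^{-1}$. The first two cells are diagonally opposite. Thus $-\eta\le h\le\lambda$ on $[0,1]$, with strict inequalities on $[0,1)$. The Fisher information of \eqref{cells} about $d$ is
\begin{align}\label{W}
W_{\lambda,\eta}(d)=\frac{1-d^2}{\bigl(1-(\lambda+\lambda^{-1})d+d^2\bigr)\bigl(1+(\eta+\eta^{-1})d+d^2\bigr)}.
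\end{align}
It is convex in $d$. We write
\begin{align}\label{Phi}
\Phi_\lambda(d)=W_{\lambda,1}(d)=\frac{\lambda(1-d)}{(1+d)(\lambda-d)(1-\lambda d)}
=\frac1{1-d^2}\Bigl(1-\frac{(1-\lambda)^2d}{\lambda(1-d)^2}\Bigr)^{-1}.
\end{align}
For $d\ge0$, these formulas give $W_{\lambda,\eta}(d)\le\Phi_\lambda(d)$ and $1/(1-d^2)\le\Phi_\lambda(d)\le\lambda/(\lambda-d)$. For $d\le0$, they give $W_{\lambda,\eta}(d)\le\Phi_\eta(-d)$ and $\Phi_\lambda(d)\le1/(1-d^2)$.

\paragraph{The local inequality}
For $0<r<1$,
\begin{align}\label{local}
h'(r)^2W_{\lambda,\eta}(h(r))\le M_n(r),\qquad h'(r)^2\Phi_\lambda(h(r))\le M_n(r).
\end{align}
The first inequality is \cite[Theorem~1]{cwy2}. The second is \cite[Lemma~2]{cwy2} when $\lambda<1$ and $h(r)>0$. Otherwise it follows from the bound $h'^2\le M_n(1-h^2)$ in \cite[Section~II-B]{cwy2}.

\paragraph{Spectral estimates}
Write $h=B-A$, where $B$ collects the terms with positive coefficients. Then $A(1)+B(1)\le1$, and $h(1)\le\lambda$ gives $B(1)\le(1+\lambda)/2$. Define $\dot h(r)=r\log(1/r)\,h'(r)$. Discarding $A'$ and estimating $B'$ gives
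\begin{align}\label{slopes}
\dot h(r)\le B(r)\log\frac{B(1)}{B(r)},\qquad
\dot h(r)\le0.2785\,(1+h(r)),\qquad
(1-r)h'(r)\le B(1)-B(r).
\end{align}
The first bound is Jensen's inequality. The second uses $x\log(1/x)\le0.2785(1+x)$ and $B(1)+B(r)\le1+h(r)$. The third is convexity of $B$.

Let $0<\sigma<\rho<1$ and $h(\sigma)<h(\rho)$. The pair $(B(\rho),B(\sigma))/B(1)$ is a convex combination of the pairs $(\rho^k,\sigma^k)$. Joint convexity of $H^2$ and monotonicity of $A$ yield
\begin{align}\label{mix}
\arcsin\frac{B(\rho)}{B(1)}-\arcsin\frac{B(\sigma)}{B(1)}\le\Delta(\rho,\sigma),\qquad
B(\rho)-B(\sigma)\ge h(\rho)-h(\sigma).
\end{align}

\subsection{Critical pairs and the two distance bounds}
We use two distances between values $d_1\le d_0$ of $h$. The \emph{length} is $\ell(d_1,d_0)=\int_{d_1}^{d_0}\sqrt{\Phi_\lambda}$, with weight $W=\Phi_\lambda$. The \emph{angle} $\alpha(d_1,d_0)$ is the value of $\Ang$ between the laws \eqref{cells} at $d_1$ and $d_0$, with weight $W=W_{\lambda,\eta}$.

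For $0<x<1$, define
\begin{align}
v(x)=\frac{x\log(1/x)}{\sqrt{1-x^2}},\qquad w(x)=v(x)\bigl(1-0.08\log(1/x)\bigr).
\end{align}
The speed of a parity is $r\log(1/r)\sqrt{I_k(r)}=v(r^k)$. With $L=\log(1/x)$, the derivative $d\log v/d\log L=1-L/(1-e^{-2L})$ is strictly decreasing. Hence $v$ is strictly log-concave in $\log L$, and so is $w$ where it is positive. In particular, $v$ decreases on $[1/2,1)$, and $w$ increases on $[0.29,0.45]$. We will use the following values.
\begin{center}\small
\begin{tabular}{@{}l*{11}{c}@{}}
\toprule
$x$&.29&$1/3$&.342&.364&.68&.70&.73&.76&.77&.80&.84\\
$w(x)>$&.3379&.354&.356&.363&.3466&.3396&.3276&.3138&.3088&.2922&.2661\\
\bottomrule
\end{tabular}
\end{center}

\begin{lemma}[Critical pair]\label{lem:crit}
Let $D$ be the length or the angle, with weight $W$. Suppose that $h(\sigma)<h(\rho)$ and $D(h(\sigma),h(\rho))>\Delta(\rho,\sigma)$ for some $0<\sigma<\rho<1$. Then such a pair can be chosen, together with numbers $x\in(1/3,1)$, $y\in(0,1)$, $a>0$, and $b$, so that, with $d_0=h(\rho)$ and $d_1=h(\sigma)$,
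\begin{gather}
\Delta(\rho,\sigma)=\frac\pi2-\arccos x-\arcsin y,\label{C1}\\
(1-\rho)h'(\rho)\sqrt{W(d_0)}\ge v(x),\qquad\dot h(\rho)\sqrt{W(d_0)}\ge w(x),\label{C2}\\
\dot h(\sigma)\sqrt{W(d_1)}\ge\frac{a+by}{\sqrt{1-y^2}}\ge w(y),\qquad0<\dot h(\sigma)\le aB(1)+bB(\sigma).\label{C3}
\end{gather}
If moreover $\dot h(\rho)\sqrt{W(d_0)}\le0.3465$, then
\begin{align}\label{C4}
x>0.68,\qquad y\le0.45,\qquad b\ge0,\qquad\frac a{a+by}\ge\frac y{1-y}.
\end{align}
\end{lemma}

\begin{lemma}[Length bound]\label{lem:one}
If $0<\sigma<\rho<1$ and $h(\sigma)<h(\rho)$, then $\ell(h(\sigma),h(\rho))\le\Delta(\rho,\sigma)$.
\end{lemma}

The length accounts for the boundary $\lambda$ only. The last lemma restores the boundary $-\eta$.

\begin{lemma}[Angle bound]\label{lem:two}
If $0<\sigma<\rho<1$ and $h(\sigma)<h(\rho)$, then $\alpha(h(\sigma),h(\rho))\le\Delta(\rho,\sigma)$.
\end{lemma}

\subsection{Proof of Theorem~\ref{main} from the lemmas}
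If $f$ or $g$ is constant, or if $h(\rho)=h(\sigma)$, the two laws coincide. Otherwise, for $0<\sigma<\rho<1$, choose the sign of $h$ so that $h(\sigma)<h(\rho)$ and apply Lemma~\ref{lem:two}. Symmetry and continuity cover all $\rho,\sigma\in[0,1]$. Substituting $g(-y^n)$ for $g(y^n)$ covers $\rho,\sigma\in[-1,0]$. If $\sigma<0<\rho$, the triangle inequality through the correlation $0$ gives
\begin{align}
\Ang(P^{f,g}_\rho,P^{f,g}_\sigma)\le\Delta(\rho,0)+\Delta(0,\sigma)=\arcsin\rho-\arcsin\sigma=\Delta_1(\rho,\sigma).
\end{align}
This proves the theorem. We add two remarks.
\begin{enumerate}
\item The theorem says equally that parities maximize the R\'enyi divergence of order $1/2$, which is additive over independent blocks. If each of $m$ blocks is reduced to a pair of bits, the standard Bhattacharyya bounds show that every test between equiprobable $\rho$ and $\sigma$ errs with probability at least $\frac14\cos^{2m}(\Delta/2)$. Parities achieve error at most $\frac12\cos^m(\Delta/2)$.
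\item Relative entropy cannot replace $H^2$ on this range. Let $f=1$ exactly when $\sum_ix_i\ge\sqrt n$, and let $g=1$ exactly when $\sum_iy_i\le-\sqrt n$. The two sets are at Hamming distance at least $\sqrt n$. Hence, as $\sigma\uparrow1$,
\[
D_{\rm KL}(P_0^{f,g}\|P_\sigma^{f,g})\ge\sqrt n\,P_0^{f,g}(1,1)\log\frac1{1-\sigma}-O_n(1).
\]
By the central limit theorem, the coefficient exceeds $1/2$ for large $n$. Matching parities give only $-\frac12\log(1-\sigma^{2k})\le\frac12\log\frac1{1-\sigma}$.
\end{enumerate}

\section{Proof of Lemma~\ref{lem:crit}}\label{sec:crit}

\paragraph{Selecting the pair}
Take a violating pair $\bar\sigma<\bar\rho$ and $\zeta>1$ such that $D>\zeta\Delta$ there. Set $D=0$ when $h(\rho)\le h(\sigma)$, and maximize the continuous function $D-\zeta\Delta$ over $\bar\sigma\le\sigma\le\rho\le\bar\rho$. At a maximizer, $d_1<d_0$ and $D>\Delta$. Let $K$ be the set of degrees attaining $\Delta(\rho,\sigma)$.

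Replace $(\rho,\sigma)$ by $(\rho-u_0\epsilon,\sigma+u_1\epsilon)$, where $u_0,u_1\ge0$, and let $\epsilon\downarrow0$. Maximality gives
\[
u_0h'(\rho)\frac{\partial D}{\partial d_0}-u_1h'(\sigma)\frac{\partial D}{\partial d_1}\ge\zeta\min_{j\in K}\Bigl(u_0\sqrt{I_j(\rho)}+u_1\sqrt{I_j(\sigma)}\Bigr).
\]
For both distances, $0\le\partial D/\partial d_0\le\sqrt{W(d_0)}$ and $0\le-\partial D/\partial d_1\le\sqrt{W(d_1)}$. For the angle, this follows from convexity of $H^2$ and the triangle inequality. By the minimax theorem, there is a random degree $J\in K$ such that
\begin{align}\label{first}
h'(r)\sqrt{W(h(r))}\ge\zeta\,\E\sqrt{I_J(r)}\qquad\text{for both }r=\rho\text{ and }r=\sigma.
\end{align}

\paragraph{The optimal degrees}
Log-concavity of $v$ has two consequences. First, $I_j(r)/I_i(r)$ strictly increases in $r$ when $j>i$. So $K=\{1\}$ would imply $I_1(\sigma)=M_n(\sigma)$, and $K=\{n\}$ would imply $I_n(\rho)=M_n(\rho)$. In either case \eqref{first} would contradict \eqref{local}. Second, for real $j$, the derivative $\partial_j\Delta_j=(v(\sigma^j)-v(\rho^j))/j$ changes sign once, from positive to negative. Therefore either $K=\{k\}$ with $2\le k<n$, or $K=\{k,k+1\}$.

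For $j=\max K$, the inequality $\Delta_j\ge\Delta_{j-1}$ forces $v(\rho^j)>v(\rho^{j-1})$. Since $j/2\le j-1$, unimodality gives $v(\rho^j)>v(\rho^{j/2})$, which is equivalent to $\rho^j>1/3$. Define
\[
x=\sin\E\arcsin(\rho^J),\qquad y=\sin\E\arcsin(\sigma^J).
\]
Then $x>1/3$, and \eqref{C1} holds.

\paragraph{The speed of the mixture}
Fix $r\in\{\rho,\sigma\}$, let $z\in[r^{k+1},r^k]$ be the corresponding number $x$ or $y$, and put $t=\log(1/r)$. The secant of $u\log(1/u)$ through $u=r^k$ and $u=r^{k+1}$ is $a+bu$, where
\begin{align}\label{ab}
a=\frac{tr^{k+1}}{1-r},\qquad b=t\Bigl(k-\frac r{1-r}\Bigr).
\end{align}
By concavity, $jtr^j\le a+br^j$ for every integer $j\ge0$. Hence $a+b\ge0$ and $\dot h(r)\le aB(1)+bB(r)$. The function $a\sec\psi+b\tan\psi$ has second derivative $\sec^3\psi\,[a(1+\sin^2\psi)+2b\sin\psi]\ge0$ on $[0,\pi/2)$. So \eqref{first} and Jensen's inequality give
\begin{align}\label{jensen}
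\dot h(r)\sqrt{W(h(r))}\ge\E\,v(r^J)\ge\frac{a+bz}{\sqrt{1-z^2}}.
\end{align}

Write $L=\log(1/z)=kt+\log(1+u(e^t-1))$ with $u\in[0,1]$. Then $a+bz=zt(k+u)$. Since $L\le(k+u)(e^t-1)$ and $(1-r)h'=\dot h\,(e^t-1)/t$, we obtain $(1-r)h'\sqrt W\ge v(z)$.

The gap $L-t(k+u)=\log(1+u(e^t-1))-ut$ is at most $t^2/8$ by Hoeffding's lemma. It is also at most $t(L-t)/2$, because $ut\ge(L-kt)t/(e^t-1)\ge(L-kt)(1-t/2)$. Use the first bound when $t\le0.8L$ and the second otherwise. The gap is then at most $0.08L^2$, so the right side of \eqref{jensen} is at least $w(z)$. This proves \eqref{C2} and \eqref{C3}, with $a,b$ taken at $r=\sigma$.

\paragraph{The slow case}
Suppose $\dot h(\rho)\sqrt{W(d_0)}\le0.3465$. Since $w>0.3465$ on $[1/3,0.68]$, we have $x>0.68$. Likewise $v>0.3465$ on $[1/3,2^{-1/2}]$, so \eqref{jensen} gives $\rho>r_1:=2^{-1/(2k)}$.

The function
\[
F(r)=\arcsin(r^k)-\arcsin(r^{k+1})=\int_k^{k+1}v(r^j)\,\frac{dj}j
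\]
is strictly unimodal, since $F'$ has the sign of $v(r^k)-v(r^{k+1})$. It decreases on $[r_1,1)$, because $r_1^{k+1}\ge1/2$. Let $r_0=0.45$ if $k=1$, and $r_0=k/(k+1)$ otherwise. We claim that $F(r_0)>F(r_1)$. For $k=1$, $F(r_0)>0.2628>\pi/12=F(r_1)$. For $k=2$, $F(r_0)>0.159>0.149>F(r_1)$. For $k\ge3$, compare the integrands. At $r_0$ we have $j\log(1/r_0)\in[0.863,1.151]$, where $v>0.383$. At $r_1$ we have $j\log(1/r_1)\le0.4621$, where $v<0.375$.

Optimality of $k$ means $F(\sigma)\le F(\rho)$, and $F(\rho)<F(r_0)$. By unimodality, $\sigma<r_0$. Thus $b\ge0$ and $y\le\sigma^k\le0.45$. Finally,
\[
\frac a{a+by}\ge\frac a{a+b\sigma^k}=\frac1{k(\sigma^{-1}-1)}\ge\frac1{\sigma^{-k}-1}\ge\frac y{1-y}.
\]
This proves Lemma~\ref{lem:crit}.

\section{Proof of Lemma~\ref{lem:one}}\label{sec:one}

\subsection{Organization and the spectral region}
Suppose that the lemma fails, and take a critical pair for the length. In this section, put $\Phi=\Phi_\lambda$, $o=(1+\lambda)/2$, and $\delta=\lambda-d_0$. By \eqref{mix},
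\begin{align}\label{specint}
\Delta\ge\int_{d_1}^{d_0}\frac{du}{\sqrt{B(1)^2-(u+A(\sigma))^2}}.
\end{align}
For $u<0$, the integrand is at least $\sqrt{\Phi(u)}$, since $B(1)\le1-A(\sigma)\le1-|u|$. For $u\ge0$, the same holds whenever $(o^2-u^2)\Phi(u)\le1$. As in \cite[Section~IV-A]{cwy2}, expansion gives
\begin{gather*}
1-(o^2-u^2)\Phi(u)=\frac{(1-\lambda)\mathcal Q(u)}{4(1+u)(\lambda-u)(1-\lambda u)},\\
\mathcal Q(u)=-4(1-\lambda)u^2+(\lambda-\lambda^2-4)u+\lambda^2+3\lambda.
\end{gather*}
The polynomial $\mathcal Q$ decreases for $u\ge0$, and the following values are nonnegative:
\begin{gather*}
\mathcal Q(0.74\lambda)=\lambda(1.4504\lambda^2-0.4504\lambda+0.04),\qquad\mathcal Q(2\lambda-1)=14\lambda(1-\lambda)^2,\\
\mathcal Q(\lambda-\tfrac18)=3(\lambda-\tfrac{13}{20})^2(\lambda+\tfrac{41}{120})+\tfrac{\lambda}{400}+\tfrac{71}{16000}.
\end{gather*}
Since $\ell(d_1,d_0)>\Delta$, the value $d_0$ must exceed all three cutoffs:
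\begin{align}\label{near}
\delta<\min\{0.26\lambda,\ 1-\lambda,\ 1/8\}.
\end{align}
Proposition~\ref{prop:curv} in Appendix~\ref{app} now gives $\dot h(\rho)^2\Phi(d_0)\le0.12<0.3465^2$. Hence \eqref{C4} holds.

Define
\begin{align}
S=v(x),\qquad T=o-d_0-\frac S{\sqrt{\Phi(d_0)}}.
\end{align}
Then
\begin{align}\label{T}
A(\sigma)\le T\le\tfrac12,\qquad T\ge0.342-0.412\lambda.
\end{align}
Indeed, \eqref{slopes} and \eqref{C2} give $S/\sqrt{\Phi(d_0)}\le o-d_0-A(\rho)$, and \eqref{near} gives $T\le1/2$. For the last bound, $w(x)\ge0.969S$ because $x>0.68$. Put $C=0.593-0.19\cdot1.74\lambda$. By \eqref{C2} and \eqref{energy},
\[
T\ge\frac{1-\lambda}2+\delta-\frac{\sqrt{C\delta}}{0.969}\ge\frac{1-\lambda}2-\frac C{4(0.969)^2}\ge0.342-0.412\lambda.
\]
The next two subsections prove
\begin{align}
\arcsin y&\le\int_0^{d_1}\sqrt\Phi+1.12\,T,\label{bottom}\\
\arccos x&\le\frac\pi2-\int_0^{d_0}\sqrt\Phi-1.12\,T.\label{top}
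\end{align}
Adding them and using \eqref{C1} gives $\Delta\ge\ell(d_1,d_0)$, the desired contradiction.

\subsection{The weaker correlation}
\subsubsection{The case $d_1\le0$}
Put $s=-d_1$ and $c=\sqrt{1-s^2}$. Then $B(1)\le1-s\le c$ and $\sqrt{\Phi(d_1)}\le1/c$. By \eqref{C3}, $(a+by)/\sqrt{1-y^2}\le a+bB(\sigma)/c$. Since $a>0$ and $b\ge0$, this forces $cy\le B(\sigma)$. Therefore
\[
\sin(\arcsin s+\arcsin y)\le s+B(\sigma)=A(\sigma)\le T.
\]
As $s,y,T\le1/2$, we get $\arcsin s+\arcsin y\le\arcsin T\le1.12T$. Together with $\int_{d_1}^0\sqrt\Phi\le\arcsin s$, this proves \eqref{bottom}.

\subsubsection{The case $d_1>0$}
Write $d=d_1$. We have $\int_0^d\sqrt\Phi\ge\arcsin d$, and the derivative of $\arcsin$ is below $1.12$ on $[0,0.45]$. So it suffices to show $y\le d+T$.

Suppose instead that $y>d+T$. Then $y>B(\sigma)$. Put $\varepsilon=1-\lambda$ and $Y=y/(1-y)\le9/11$. By \eqref{C3} and \eqref{C4},
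\[
\frac{a+by}{\sqrt{1-d^2}}\le(ao+by)\sqrt{\Phi(d)}\le(a+by)\Bigl(1-\frac{\varepsilon Y}2\Bigr)\sqrt{\Phi(d)}.
\]
By the last expression in \eqref{Phi}, this says
\begin{align}\label{R}
R:=\frac{\varepsilon d}{\lambda(1-d)^2}\ge Y\Bigl(1-\frac{\varepsilon Y}4\Bigr).
\end{align}
The right side increases in $Y$. If $\lambda\ge2/3$, then $R\le Y/1.1$ while $1-\varepsilon Y/4>0.93$, a contradiction.

Let $\lambda<2/3$ and $u=d/\lambda$, so that $R=u(1-\lambda)/(1-u\lambda)^2$. Then $R\le u$ when $u\le1/2$. Since $1-u\lambda=(1-u)+u(1-\lambda)$, we also have $R\le1/(4(1-u))$ for all $u$. By \eqref{T},
\begin{align}\label{ylow}
y>0.342+(u-0.412)\lambda.
\end{align}
In each of three ranges of $u$, we find a lower bound $y_0$ on $y$ that contradicts \eqref{R}. Write $Y_0=y_0/(1-y_0)$.

If $u\le0.412$, take $y_0=0.342+\frac23(u-0.412)$. Then $Y_0<0.52$, so \eqref{R} gives $u\ge0.87Y_0$. But
\[
0.87y_0-u(1-y_0)\ge\tfrac23u^2-0.353u+0.058>0.
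\]

If $0.412<u\le1/2$, then $y>0.342$ and $w(y)^2>0.12$. By \eqref{C3} and Proposition~\ref{prop:curv}, $\lambda-d>1/8$, so $\lambda>0.212$. Take $y_0=0.342+0.21(u-0.412)$. Then \eqref{R} gives $u\ge Y_0(1-0.197Y_0)$. The right side exceeds $0.501$ at $u=1/2$ and has slope less than one in $u$, which is a contradiction.

If $u>1/2$, again $\lambda-d>1/8$. Hence $\lambda>1/4$, $y>0.364$, and $w(y)^2>0.131$. Proposition~\ref{prop:curv} improves the gap to $\lambda-d>1/6$, so $\lambda>1/3$. With $\bar R=1/(4(1-u))$, \eqref{ylow} allows $y_0=0.1753+0.392\bar R$, and \eqref{R} gives $\bar R\ge\frac{19}{22}Y_0$. But
\[
\tfrac{19}{22}y_0-\bar R(1-y_0)\ge0.392\bar R^2-0.4862\bar R+0.1513>0,
\]
since the discriminant is negative. This proves \eqref{bottom}.

\subsection{The stronger correlation}
Put $\nu=(1-\lambda)/(1+\lambda)$ and $\beta_1=(1-\nu^2)/4$. For $0\le d<\lambda$, define
\begin{gather*}
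p=\sqrt{\beta_1(\lambda-d)},\qquad q=\sqrt{\beta_1(\lambda^{-1}-d)},\qquad Z=1-p^2-q^2=2\beta_1(1+d),\\
\xi=p+q\le1,\qquad\tau=\frac p\xi,\qquad\omega=\Bigl(1+\frac{p^2}{q^2}+\frac{4p^2}Z\Bigr)^{1/2}.
\end{gather*}
Then $\nu=(1-2\tau)\xi^2$ and $\sqrt{\Phi(d)}=\beta_1\omega/p$.

\paragraph{Step 1: bound the length}
The variable $c=1-\xi^2$ vanishes at $d=0$ and has derivative $\beta_1\xi^2/(pq)$ in $d$. Using $Z=(1-c^2-\nu^2)/(2(1-c))$ and $4p^2q^2=(1-Z)^2-\nu^2$, we find that $\ell=\ell(0,d)$ satisfies
\[
(1-c^2)\Bigl(\frac{d\ell}{dc}\Bigr)^2=1+\frac{2\nu^2c^2}{(1-c)(1-c^2-\nu^2)}\le1+\frac{\nu^2c}{(1-c)^2},
\]
where the inequality uses $\nu\le1-c$. Apply $\sqrt{1+u}\le1+u/2$ and $(1+c)^{-1/2}\le1-c/4$, and integrate. The result is $\ell\le\arcsin c+\nu^2c^2/(4(1-c)^{3/2})$. From now on take $d=d_0$. With $\vartheta(\xi)=2\arcsin(\xi/\sqrt2)$, we have shown
\begin{align}\label{length}
\frac\pi2-\ell(0,d_0)\ge\vartheta(\xi)-\frac14(1-2\tau)^2\xi(1-\xi^2)^2.
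\end{align}

\paragraph{Step 2: collect the constraints}
Condition \eqref{near} gives
\begin{align}\label{dom}
p^2\le\frac1{32},\qquad\tau\le\tau_m:=\frac1{1+\sqrt3},\qquad\frac{4p^2}Z\le\frac14,\qquad\frac{4p^2}{Z^2}\le1.04.
\end{align}
Since $x>0.68$, we have $S\le\bar S:=0.3577$. With $L=\log(1/x)$, we also have $\sqrt{1-x^2}/S=2\sinh(L)/L\le2.05$, so $\arccos x\le\arcsin(2.05S)$. Finally, \eqref{C2} and Proposition~\ref{prop:restr}, with $u=1$ and $u=4/7$, give
\begin{align}\label{LB}
S\le\omega\mu\xi,\qquad\mu=\min\Bigl\{\frac12,\ \frac4{11}+\frac{3\tau}4\Bigr\}.
\end{align}

In these variables, $T=\nu/(1+\nu)+p(p-S/\omega)/\beta_1$. The sum $\arcsin(2.05S)+1.12T$ increases with $S$, because $\Phi(d_0)\ge1$. We may therefore raise $S$ to $\min\{\bar S,\omega\mu\xi\}$. Then $S/\omega\ge p$, and $1/\beta_1\ge4$ gives
\[
T\le\frac\nu{1+\nu}+4p\Bigl(p-\frac S\omega\Bigr)
=(1-2\tau)^2\xi\Bigl(\xi-\frac{\xi^3}{1+\nu}\Bigr)+4p\Bigl(\frac\xi2-\frac S\omega\Bigr).
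\]
Here $\xi-\xi^3/(1+\nu)\le\xi/(1+\xi^2)$. Moreover,
\[
\frac{(1-\xi^2)^2}4+\frac{1.12\,\xi}{1+\xi^2}\le0.6\qquad(0\le\xi\le1).
\]
Indeed, this inequality is equivalent to $(\xi^2-\frac13)^3\le(\frac4{15})^3+\frac{56}{15}(\xi-\frac35)^2$. That is clear for $\xi^2\le3/5$, and otherwise it follows from $\xi^2-\frac13\le\min\{\frac23,2(\xi-\frac35)\}$. In view of \eqref{length}, inequality \eqref{top} is reduced to
\begin{align}\label{Gamma}
\Gamma:=\vartheta(\xi)-\arcsin(2.05S)-0.6(1-2\tau)^2\xi-4.48\,p\Bigl(\frac\xi2-\frac S\omega\Bigr)\ge0.
\end{align}

\paragraph{Step 3: make the restriction estimate tight}
Regard $\Gamma$ as a function of $(p,\xi,S)$, with $q=\xi-p$ and $Z=1-p^2-q^2$. If $S=\bar S<\omega\mu\xi$, decrease $\xi$ while keeping $p$ and $S$ fixed. Equality in \eqref{LB} is reached before $\tau=\tau_m$, where $\omega\xi/2<0.31$. So \eqref{dom} is preserved. Along the way $\partial_\xi\omega\le4p^2/Z^2\le1.04$, and
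\[
\partial_\xi\Gamma\ge\sqrt2-0.6-2.24p-4.48\cdot1.04\,p\bar S>0.
\]
It is therefore enough to prove \eqref{Gamma} when $S=\omega\mu\xi\le\bar S$.

Put $\kappa=2.05\,\omega\mu>0.745$, so that $\xi\le\bar\xi:=2.05\bar S/\kappa<1$. The coefficient of $\xi^{2i}$ in $(\vartheta(\xi)-\arcsin\kappa\xi)/\xi$ has the sign of $2^{1/2-i}-\kappa^{2i+1}$. These signs change at most once, from positive to negative. The same is then true of the derivative of this function, so its minimum on $[0,\bar\xi]$ is at an endpoint. The tangent to the convex function $\vartheta$ at $2/3$ gives $\vartheta(\xi)\ge1.6035\xi-0.0873$, and $\arcsin(2.05\bar S)<0.82315$. Hence
\[
\frac{\vartheta(\xi)-\arcsin\kappa\xi}\xi\ge\min\{\sqrt2-\kappa,\ 1.6035-1.2417\kappa\}.
\]
The right side decreases in $\kappa$ and equals its second term for $\kappa\ge0.79$. Since $p\le\tau$, it suffices to find $\bar\omega\ge\max\{\omega,1.06\}$ such that
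\begin{align}\label{final}
2.5455\,\bar\omega\mu+0.6(1-2\tau)^2+4.48\,\tau(\tfrac12-\mu)\le1.6035.
\end{align}

\paragraph{Step 4: verify the remaining inequality}
At $(\xi,\tau)=(0.672,2/11)$ we have $Z>0.68277$, and $\omega$ takes a value $\omega_*\in(1.0662,1.0663)$. Thus $0.336\,\omega_*>\bar S$. We use two monotonicity facts. The function $\omega$ increases with $\xi$ at fixed $\tau$. It also increases with $p$ along any line on which $\xi$ is nonincreasing and which starts at $p=0$ with $Z\ge0$, because $Z$ is concave along the line and so $p/Z$ increases.

Suppose $\tau\le2/11$. If $\omega>\omega_*$, then $\mu\xi=4\xi/11+3p/4<0.336$. Increase $\xi$ at fixed $\tau$ until this expression equals $0.336$, and then follow the line $4\xi/11+3p/4=0.336$ to $\tau=2/11$. This shows $\omega\le\omega_*$, a contradiction. So we may take $\bar\omega=1.0663$. The left side of \eqref{final} is then at most
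\[
1.58702+0.24664\tau-0.96\tau^2<1.603.
\]

Suppose $\tau\ge2/11$, so that $\mu=1/2$. Then $\xi\le0.672$, since otherwise $S>0.336\,\omega_*$. Hence $Z>0.68277$ and $4p^2/Z\le2.646\tau^2$. If $\tau\ge0.28$, the bound $p^2\le1/32$ gives $Z>0.762$ and $4p^2/Z\le0.1641$. Take
\[
\bar\omega^2=1+\frac{\tau^2}{(1-\tau)^2}+
\begin{cases}2.646\,\tau^2,&2/11\le\tau\le0.28,\\0.1641,&0.28<\tau\le\tau_m.\end{cases}
\]
On each interval, $\bar\omega$ is the Euclidean norm of a vector of nonnegative convex functions. The left side of \eqref{final} is therefore convex there. Its endpoint values are at most $1.6001$ and $1.5998$ on the first interval, and at most $1.576$ and $1.6006$ on the second. This proves \eqref{final}, hence \eqref{top} and Lemma~\ref{lem:one}.

\section{Proof of Lemma~\ref{lem:two}}\label{sec:two}
Suppose that the lemma fails. Take a critical pair for the angle, and write $\alpha$ and $H$ for the angle and the Hellinger distance there. If $d_1\ge0$, then $\alpha\le\ell(d_1,d_0)\le\Delta$ by Lemma~\ref{lem:one}. So $d_1=-s$ with $0<s<\eta$. In this section, put
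\[
j=d_0+s,\qquad o=\min\Bigl\{1-s,\frac{1+\lambda}2\Bigr\},\qquad z=\frac jo.
\]
Since $A(\sigma)\ge s$, we have $j\le B(\rho)\le B(1)\le o$.

\subsection{Consequences of the spectral estimate}
Let $\langle\cdot\rangle$ denote the average over $d\in[-s,d_0]$ with density proportional to $\sqrt{(d+s)(d_0-d)}$. An elementary integral gives
\[
m(u):=\Bigl\langle\frac1{1-ud}\Bigr\rangle=\frac4{\bigl(\sqrt{1+us}+\sqrt{1-ud_0}\bigr)^2}.
\]
The function $m$ is convex, with $m(0)=1$. Applying the formula to the cells \eqref{cells} yields
\begin{align}\label{avg}
4H^2=j^2\langle W_{\lambda,\eta}\rangle,\qquad
\langle W_{\lambda,\eta}\rangle=\beta\Bigl(\frac{m(1/\lambda)}\lambda+\lambda m(\lambda)+\frac{m(-1/\eta)}\eta+\eta\,m(-\eta)\Bigr).
\end{align}
Put $N=j^2/(16\sin^2(\Delta/4))$. By \eqref{mix}, $z\le2\sin(\Delta/2)$, so $N\le o^2$. The violation says $N\langle W_{\lambda,\eta}\rangle>1$, while Lemma~\ref{lem:one} gives $N\langle W_{\lambda,1}\rangle\le1$. Since \eqref{W} is convex in $\eta+\eta^{-1}$,
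\begin{align}\label{corner}
\langle W_{\lambda,s}\rangle\ge\langle W_{\lambda,\eta}\rangle>1/N\ge1/o^2.
\end{align}

\paragraph{Step 1: bound $d_0$}
Direct calculation gives
\[
(\lambda+\lambda^{-1}+s+s^{-1})W_{\lambda,s}=(\lambda+\lambda^{-1}+2)W_{\lambda,1}+(s+s^{-1}-2)U,
\]
where
\[
U(d)=\frac{s(1-d)}{(s+d)(1+d)(1+sd)}\le\frac s{(s+d)(1-s)^2}.
\]
Hence $1<N\langle U\rangle\le4s/j$. Together with $j\le1-s$, this gives $d_0\le\min\{3s,3/5\}$. It follows that $\sqrt{1+s}+\sqrt{1-d_0}\ge2(1-s)$, by concavity for $s\le1/5$ and monotonicity for $s\ge1/5$. Thus $o^2m(1)\le1$. Also $m(-1)\le1/(1-s)$, so by convexity
\begin{align}\label{msmall}
o^2m(u)\le1\qquad(-1\le u\le1).
\end{align}

\paragraph{Step 2: keep $d_0$ away from $\lambda$}
Put $\theta=\sqrt{(\lambda-d_0)/(\lambda+s)}$. By \eqref{avg} with $s$ in place of $\eta$, and by \eqref{corner} and \eqref{msmall},
\[
\frac1s+\frac1\lambda<o^2\Bigl(\frac4j+\frac{m(1/\lambda)}\lambda\Bigr)=\frac{8o^2}{(\lambda+s)(1-\theta)(1+\theta)^2}.
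\]
On the other hand, $8o^2\le4(1+\lambda)(1-s)\le(\lambda+s)^2/(s\lambda)$, the last step being $(\lambda-s-2s\lambda)^2\ge0$. So $(1-\theta)(1+\theta)^2<1$, that is,
\begin{align}\label{gold}
\theta>\gamma:=\frac{\sqrt5-1}2,\qquad\text{equivalently}\qquad d_0<\gamma\lambda-\gamma^2s.
\end{align}

\paragraph{Step 3: isolate the singular cell}
We claim that $o^2m(1/\lambda)\le1$. Otherwise, with $u=s/\lambda$,
\[
\min\{1+\lambda,\,2-2\lambda u\}=2o>\sqrt{1+u}+\sqrt{1-d_0/\lambda}=(1+\theta)\sqrt{1+u}.
\]
If $u\ge1/5$, the right side exceeds $1.77$. Then $\lambda>0.77$ and $2-2\lambda u<1.7$, a contradiction. If $u<1/5$, the right side is at least $\sqrt{1+u}+\sqrt{1-3u}\ge2-1.37u$, by concavity. Then $\lambda>0.72$ and $2-2\lambda u<2-1.37u$, again a contradiction.

The claim, with \eqref{corner} and \eqref{msmall}, shows that $o^2m(-1/s)>1$ and $o^2m(-1/\eta)>1$. Explicitly,
\begin{align}\label{sing}
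j<4so^2,\qquad\sqrt{1-s/\eta}+\sqrt{1+d_0/\eta}<2o.
\end{align}

\subsection{The curvature at $d_0$}
We show that, unless $d_0\le0$ and $z\le0.36$,
\begin{align}\label{kappa}
o\sqrt{W_{\lambda,\eta}(d_0)}\le\max\{o,5/6\}.
\end{align}
If $d_0\le0$, then $W_{\lambda,\eta}(d_0)\le\eta/(\eta+d_0)\le s/j$. So $o^2W_{\lambda,\eta}(d_0)\le os/z\le1/(4z)$, which proves \eqref{kappa} for $z>0.36$.

Let $d_0>0$, and put $\kappa=2o-1\le\lambda$. By \eqref{sing} and $s\le1-o$,
\begin{align}\label{dz}
\kappa>0,\qquad\eta<\frac1{4o},\qquad d_0<s\kappa(2+\kappa)\le\frac{\kappa(2-\kappa-\kappa^2)}2<\frac13.
\end{align}
We also have $d_0\le\lambda/2$. For $\kappa\ge\gamma$, this follows from \eqref{dz}. For $\kappa<\gamma$, \eqref{dz} gives $s>\gamma d_0$, and then \eqref{gold} gives $d_0<\gamma\lambda/(1+\gamma^3)=\lambda/2$.

Monotonicity of \eqref{W} in $\lambda$ and $\eta$, and convexity in $d$, now give $W_{\lambda,\eta}(d_0)\le\max\{1,V(\min\{\lambda,2/3\})\}$, where
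\[
V(u)=W_{u,1/(4o)}(u/2)=\frac{2(1-u^2/4)}{(1-u^2/2)(1+2ou)(1+u/(8o))}.
\]
The function $V$ decreases on $(0,2/3]$. Indeed, the logarithmic derivative of $(1-u^2/4)/(1-u^2/2)$ is at most $27/56$, and that of $1+2ou$ is at least $3/5$. If $\kappa\ge2/3$, then $V(2/3)\le\frac{16}7\cdot\frac9{19}\cdot\frac{10}{11}<1$. If $\kappa<2/3$, then
\[
o^2V(\kappa)\le\frac{(1+\kappa)^2}{2(1+\kappa+\kappa^2)}\cdot\frac{1+3\kappa/14}{1+3\kappa/20}\le\frac23\cdot\frac{80}{77}<\frac{25}{36}.
\]
This proves \eqref{kappa}.

\subsection{Bounds on the Hellinger distance}
We first show that $m(u)\le32/27$ for $0\le u\le1/\lambda$. This is clear if $d_0\le0$. Otherwise, replacing $d_0$ by $s\kappa(2+\kappa)$ increases $m(u)$ and makes it a convex function of $us\in[0,(1-o)/\kappa]$. Its endpoint values are $1$ and $(2o-1)/o^3\le32/27$.

Insert this bound and $m(-s)\le1/(1-s^2)$ into the formula for $\langle W_{\lambda,s}\rangle$. The resulting expression is monotone in $\lambda+\lambda^{-1}\in[2,\infty)$, so
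\[
\langle W_{\lambda,s}\rangle\le\max\Bigl\{\frac{32}{27},\ \frac s{(1+s)^2}\Bigl(\frac4j+\frac{64}{27}+\frac s{1-s^2}\Bigr)\Bigr\}.
\]
Now use $j\le(1-s)z$ and the elementary maxima
\[
\frac{4s(1-s)}{(1+s)^2}\le\frac12,\qquad\frac{s(1-s)^2}{(1+s)^2}\le0.0902,\qquad\frac{s^2(1-s)}{(1+s)^3}\le\frac1{27},
\]
whose maximizers are $1/3$, $\sqrt5-2$, and $1/2$. With \eqref{corner}, we obtain
\[
z^2<4H^2\le\max\Bigl\{\frac{32}{27}o^2z^2,\ \frac z2+0.251z^2\Bigr\}.
\]
Consequently,
\begin{align}\label{H1}
4H^2\le z/2+0.251z^2\quad\text{and}\quad z<0.668\qquad\text{if }o\le5/6\text{ or }z\le0.36.
\end{align}
Also, $\langle W_{\lambda,s}\rangle$ is a weighted mean of four values of $m$, the largest being $m(-1/s)=4s/j$. By \eqref{sing},
\begin{align}\label{H2}
2H\le\sqrt{4sj}\le4o(1-o).
\end{align}

\subsection{Completion of the proof}
Let $S_0=\dot h(\rho)\sqrt{W_{\lambda,\eta}(d_0)}$. By \eqref{slopes} and $B(\rho)\ge j$, we have $\dot h(\rho)\le o\max_{z\le u\le1}u\log(1/u)$. Combined with \eqref{kappa}, this bounds $S_0$ in the five middle rows of the table below. The first row uses Proposition~\ref{prop:floor}, and its case is excluded from the later rows.

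In the last row, $z\le s/o<0.36$ would follow from $d_0\le0$, so $d_0>0$ and $S_0\le\dot h(\rho)$. If $o\le0.94$, we use $\dot h(\rho)\le o/e$. If $o>0.94$, then $d_0\le3s<0.18$, and we use $\dot h(\rho)\le0.2785(1+d_0)$.

The bounds on $x$ follow from $w(x)\le S_0$, $x>1/3$, and the tabulated values of $w$. The bounds on $\alpha=4\arcsin(H/2)$ come from \eqref{H1} in the first four rows and from \eqref{H2} in the last three.
\begin{center}
\begin{tabular}{@{}lcccc@{}}
\toprule
Case&$S_0\le$&$x>$&$\arccos x<$&$\alpha<$\\
\midrule
$d_0\le0$, $z\le0.36$&0.3377&0.70&0.796&0.463\\
$o\le5/6$, $z\le0.5$&0.3066&0.77&0.692&0.562\\
$o\le5/6$, $0.5\le z\le0.58$&0.2889&0.80&0.644&0.615\\
$o\le5/6$, $0.58\le z<0.668$&0.2633&0.84&0.574&0.672\\
$5/6\le o\le0.85$&0.3128&0.76&0.708&0.558\\
$0.85\le o\le0.89$&0.3275&0.73&0.753&0.512\\
$o\ge0.89$&0.3459&0.68&0.824&0.393\\
\bottomrule
\end{tabular}
\end{center}
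In every row, $\alpha+\arccos x<1.266$ and $S_0\le0.3465$. Hence $y\le0.45$ by \eqref{C4}. Proposition~\ref{prop:floor} at $\sigma$, together with \eqref{C3}, gives $w(y)\le\sqrt{0.114}<w(0.29)$. So $y<0.29$ and $\arcsin y<0.295$. By \eqref{C1},
\[
\Delta-\alpha>\frac\pi2-1.266-0.295>0.
\]
This contradicts the violation and proves Lemma~\ref{lem:two}.

\section{Conclusion}\label{sec:concl}
Matching parities give the largest Hellinger distance that two one-bit encoders can keep between any two correlations. The Amari--Kobayashi inequality is thus the infinitesimal case of a comparison that holds on the whole parameter square.

The same unrestricted comparison fails for relative entropy, and therefore for R\'enyi orders sufficiently close to $1$ or, by skew symmetry, to $0$. We have not determined the full set of orders for which it holds. Our argument also does not cover coordinates with different correlations, or the case in which one terminal sends its entire vector.

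\appendices
\section{Derivative Estimates Near the Boundary}\label{app}
The first estimate is a variant of the classical Landau--Glaeser argument \cite{glaeser}, in the variable $\log\log(1/r)$. Related estimates along other paths appear in \cite{cwy2}.

\begin{proposition}\label{prop:curv}
Let $0<r<1$ and $d=h(r)$. Then
\begin{align}\label{energy}
\dot h(r)^2\le(\lambda-d)\bigl(0.593-0.19(\lambda+d)\bigr).
\end{align}
If $0\le d\le3/4$ and $\lambda-d$ is at most $1/10$, $1/8$, or $1/6$, then $\dot h(r)^2\Phi_\lambda(d)$ is at most $0.114$, $0.12$, or $0.131$, respectively. If $d\ge3/4$ and $\lambda-d\le1-\lambda$, it is at most $0.104$. The same statements hold for $(-h,\eta)$ in place of $(h,\lambda)$.
\end{proposition}

\begin{proof}
Let $G(s)=h(\exp(-e^s))$, so that $|G'|=|\dot h|$. With $u_k=ke^s$,
\[
G''-0.19G=\sum_kc_k(u_k^2-u_k-0.19)e^{-u_k}.
\]
The function $(u^2-u-0.19)e^{-u}$ has critical points $0.3$ and $2.7$, with values $-0.4e^{-0.3}$ and $4.4e^{-2.7}$. Hence $G''-0.19G\ge-0.2965$. So $G'^2+0.593G-0.19G^2$ is nondecreasing as we move in the direction in which $G$ increases. Move until $G'$ vanishes or, if it never does, pass to infinity along a sequence on which $G'\to0$. Since $G\le\lambda$, and $0.593G-0.19G^2$ increases for $G\le1$, we obtain \eqref{energy}. Thus
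\[
\dot h(r)^2\Phi_\lambda(d)\le\frac{\lambda(1-d)\bigl(0.593-0.19(\lambda+d)\bigr)}{(1+d)(1-\lambda d)}.
\]
For $d\ge0$, the right side increases with $\lambda$. At $\lambda=(1+d)/2$ it equals $(0.498-0.285d)/(2+d)$, which is below $0.104$ for $d\ge3/4$.

At $\lambda=d+\delta$, clearing the denominator turns each remaining claim into $P(d)\ge0$ on $[0,3/4]$, for the following cubics. The coefficients are displayed to six decimal places.
\begin{center}
\begin{tabular}{@{}clccc@{}}
\toprule
$\delta$&$P(d)$&$d_*$&$P(d_*)>$&$|P'(d_*)|<$\\
\midrule
$1/10$&$0.0566-0.376d+0.7906d^2-0.494d^3$&0.360&0.00065&0.0012\\
$1/8$&$0.048844-0.345594d+0.76675d^2-0.5d^3$&0.335&0.00031&0.0003\\
$1/6$&$0.037444-0.295278d+0.725167d^2-0.511d^3$&0.296&0.00032&0.0003\\
\bottomrule
\end{tabular}
\end{center}
If $p_2,p_3$ are the quadratic and cubic coefficients, then
\[
P(d)=P(d_*)+P'(d_*)(d-d_*)+(d-d_*)^2\bigl(p_2+p_3(2d_*+d)\bigr).
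\]
On $[0,3/4]$ the last factor is positive and $|d-d_*|<1/2$. Hence $P>0$.
\end{proof}

\begin{proposition}\label{prop:floor}
If $0<r<1$ and $h(r)\le0\le h'(r)$, then $\dot h(r)^2W_{\lambda,\eta}(h(r))\le0.114$.
\end{proposition}

\begin{proof}
Put $s=-h(r)$ and $\delta=\eta-s$, and recall that $W_{\lambda,\eta}(-s)\le\Phi_\eta(s)$. Proposition~\ref{prop:curv} applies if $\delta\le1/10$ and either $s\le3/4$ or $\delta\le1-\eta$. In the other cases, by \eqref{slopes}, it is enough to show $(1-s)^2\Phi_\eta(s)\le1.46$.

If $s>3/4$ and $\delta>1-\eta$, then $\delta>(1-s)/2$, and this quantity is at most $1/2$. If $\delta\ge1/10$, it is at most its value at $\eta=s+0.1$, namely
\[
\frac{(1+10s)(1-s)^3}{(1+s)(1-0.1s-s^2)}.
\]
For $s\ge0.4$, we have $1-0.1s-s^2\ge1-s$ and $(1+10s)(1-s)^2\le1.8$, which suffices. For $s\le0.4$, we have $1-0.1s-s^2\ge(1-s)(1+0.8s)$ and
\[
(1+10s)(1-s)^2\le1+8s-15s^2\le1.46(1+s)(1+0.8s).
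\]
The last step holds because $16.168s^2-5.372s+0.46$ has negative discriminant.
\end{proof}

The last estimate recenters the Fourier coefficient bound at $r$ by a random restriction, a standard device \cite{odonnell}. It uses the fact that $h$ comes from Boolean functions.

\begin{proposition}\label{prop:restr}
Let $0<r<1$, $d=h(r)$, and $h'(r)\ge0$. For $0<u\le1$,
\begin{align}
(1-r)h'(r)\le\frac{\lambda-d+u^2\sqrt{(\lambda-d)(\lambda^{-1}-d)}}{u+u^2}.
\end{align}
\end{proposition}

\begin{proof}
Generate the correlation $r+(1-r)u$ as follows. Independently with probability $r$, freeze each coordinate by setting $X_i=Y_i$ equal to a uniform sign. Give the other coordinates correlation $u$. The cell $\beta(\lambda-h)$ is the probability of an event $\{X^n\in C_1,\,Y^n\in C_2\}$. Let $\pi_1,\pi_2$ be the conditional probabilities of $C_1,C_2$ given the frozen coordinates and their values.

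By Fourier expansion in the free coordinates, the conditional probability of the event is a polynomial in $u$ with constant term $\pi_1\pi_2$. By Parseval and Cauchy--Schwarz, its other coefficients have absolute sum at most $\sqrt{\pi_1(1-\pi_1)\pi_2(1-\pi_2)}$. The opposite cells satisfy $\E[\pi_1\pi_2]=\beta(\lambda-d)$ and $\E[(1-\pi_1)(1-\pi_2)]=\beta(\lambda^{-1}-d)$. Average, and apply Cauchy--Schwarz again. The nonconstant coefficients of $\lambda-h(r+(1-r)u)$ then have absolute sum at most $R=\sqrt{(\lambda-d)(\lambda^{-1}-d)}$.

The linear coefficient is $-V$, where $V=(1-r)h'(r)$. Therefore
\[
0\le\lambda-h(r+(1-r)u)\le\lambda-d-Vu+(R-V)u^2,
\]
which rearranges to the claim.
\end{proof}

\end{document}
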